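\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\title[Multiplicity bounds for topological line arrangements]{Short proofs of multiplicity bounds for topological line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aceto and Golla proved that a non-trivial odd arrangement of smooth 2-spheres in $\CP$ has a point of multiplicity at most $7$. Their proof combines Furuta's 10/8-Theorem with an analysis of spin structures on lens spaces by Heegaard Floer correction terms. We prove the same theorem, and the inequality behind it, by blowing down the lines. The whole analysis of spin structures is replaced by one parity check.

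We also recover their results on even arrangements and on $(n_k)$-configurations from an inequality that holds for every topological line arrangement. This improves their bound from $n\ge k^2-5$ to $n\ge k^2-4$. Finally, we rule out finite projective planes with no appeal to the classification of planes of small order.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hirzebruch~\cite{Hir}, an arrangement of complex lines in $\CP$ that are not all concurrent has a double or a triple point. Following work of Ruberman and Starkston~\cite{RS}, Aceto and Golla~\cite{AG} found three restrictions of this kind that still hold when the lines are only embedded 2-spheres. The purpose of this note is to simplify their proofs.

A \emph{line arrangement} consists of $d\ge2$ lines, finitely many points, and an incidence relation for which two distinct lines always share exactly one point. We only keep track of \emph{singular} points, that is, points $p$ lying on $m_p\ge 2$ lines, and we write $t_m$ for the number of those of \emph{multiplicity} $m_p=m$. The arrangement is a \emph{pencil} if all its lines are concurrent, and it is \emph{non-trivial} if no $d-1$ of them are. It is \emph{odd} if all multiplicities are odd, and \emph{even} if $d$ and all multiplicities are even.

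A \emph{topological} (respectively, \emph{smooth}) \emph{realisation} is a family of locally-flat (resp.\ smooth) 2-spheres in $\CP$, each in the class of a complex line, that meet transversely according to the incidence relation. As is implicit in the blow-ups of~\cite[Section~2]{AG}, each singular point is modelled, in the relevant category, on complex lines through the origin of $\C^2$.

\begin{thm}[Aceto--Golla]\label{thm:odd}
A non-trivial odd line arrangement that has a smooth realisation satisfies
\[
t_3+t_5+t_7>0.
\]
\end{thm}

Blowing up the singular points turns the lines into disjoint spheres. In~\cite{AG}, their neighbourhoods are replaced by linear plumbings, and Furuta's theorem is applied to the result. Most of the work goes into showing that this manifold is spin. It requires identifying the spin structures induced on $d$ lens spaces, which is done with a negative-definite cobordism and the Ozsv\'ath--Szab\'o inequality for correction terms.

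We keep Furuta's theorem, but we need no plumbings, lens spaces, cobordisms, or Floer homology. We raise the self-intersection of each sphere to $-1$ by connected sums with $\CP$, and then we blow all the spheres down. The intersection form that remains is orthogonal to a vector with odd coordinates, so it is even.

For a single characteristic sphere, this is a classical trick of Kervaire and Milnor~\cite{KM}. Golla~\cite{Gol} applied their congruence to odd arrangements, after tubing the lines into one sphere. Aceto, McCoy, and Park~\cite{AMP} use positive blow-ups to blow down all the lines of a configuration, in order to reach a definite manifold and apply Donaldson's theorem. Our observation is that, for an odd arrangement, this operation produces a spin manifold with the Betti numbers needed for Theorem~\ref{thm:odd}. Golla and Pokora~\cite[Section~5]{GP} apply Furuta's theorem to odd conic-line arrangements. For lines their bound is $\sum(m-9)t_m\le d-9$, which still allows all multiplicities to equal $9$.

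\begin{thm}[Aceto--Golla]\label{thm:even}
A non-trivial even line arrangement that has a topological realisation satisfies
\[
t_2+t_4>0.
\]
\end{thm}

Here we use a branched double cover, as in~\cite{AG}. The new step is to add a line with the \emph{opposite} orientation when $d$ is odd. It gives an inequality with no parity assumptions (Theorem~\ref{t:floor} below), and this is what shortens the proof of the third theorem.

An \emph{$(n_k)$-configuration} is an arrangement of $n$ lines with $n$ marked points of multiplicity $k$, with $k$ marked points on each line. A \emph{finite projective plane} of order $q\ge2$ is an $(n_k)$-configuration with $k=q+1$ and $n=q^2+q+1$; all of its singular points are marked.

\begin{thm}\label{thm:conf}
An $(n_k)$-configuration that has a topological realisation satisfies
\[
n\ge k^2-4.
\]
Moreover, finite projective planes have no topological realisations.
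\end{thm}

Aceto and Golla obtain $n\ge k^2-5$ by treating four parity cases, three of which lead to quadratic inequalities. For projective planes of small order they rely on~\cite{RS}, on the uniqueness of the planes of order at most $5$, and on the non-existence of a plane of order $6$. Our proof of the bound has two short cases, and no order needs special treatment. For smooth realisations with $k\ge4$, the stronger bound $n\ge k^2$ is proved in~\cite{AMP}.

\subsection*{Organisation}
Section~\ref{s:arr} fixes the notation. Section~\ref{s:even} deals with double covers and proves Theorem~\ref{thm:even}. Theorem~\ref{thm:odd} is proved in Section~\ref{s:odd}, which can be read directly after Section~\ref{s:arr}. Section~\ref{s:conf} contains the proof of Theorem~\ref{thm:conf}. No result of~\cite{AG} is assumed, and their results on $q$-divisible arrangements with $q>2$ are not discussed.

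\section{Line arrangements}\label{s:arr}

Let $L_1,\dots,L_d\subset\CP$ realise an arrangement, and let $r_i$ be the number of singular points on $L_i$. Put $f_0=\sum_m t_m$ and $f_1=\sum_m mt_m$. Counting incidences and ordered pairs of lines gives
\begin{equation}\label{e:count}
\sum_i r_i=f_1,\qquad \sum_m m(m-1)t_m=d(d-1).
\end{equation}
If $r_i=1$, then every line passes through the only singular point of $L_i$. So $r_i\ge2$ for all $i$, unless the arrangement is a pencil.

Throughout, $Y=\CP\#f_0\CPbar$ is the blow-up of $\CP$ at all singular points. The class $h$ of a line and the exceptional classes $e_p$ form an orthogonal basis of $H_2(Y)$, with $h^2=1$ and $e_p^2=-1$. The proper transforms $S_1,\dots,S_d$ of the lines are disjoint spheres, and $[S_i]=h-\sum_{p\in L_i}e_p$. Hence
\begin{equation}\label{e:classes}
S_i\cdot S_i=1-r_i,\qquad \sum_i[S_i]=dh-\sum_p m_pe_p.
\end{equation}

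\section{Double covers and even arrangements}\label{s:even}

The goal of this section is the following inequality.

\begin{thm}\label{t:floor}
Every topologically realised arrangement of $d$ lines satisfies
\[
\sum_{m\ge2}\left(\lfloor m/2\rfloor^2-1\right)t_m\le\lfloor d/2\rfloor^2 .
\]
\end{thm}

Theorem~\ref{thm:even} follows at once, even without the assumption that $d$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
When all multiplicities are even, Theorem~\ref{t:floor} implies that $\sum(m^2-4)t_m\le d^2$. Subtracting the second identity in~\eqref{e:count}, we find
\[
\sum_m(m-4)t_m\le d.
\]
If $t_2=t_4=0$, this gives $2f_0\le d$. But the arrangement is not a pencil, so the disjoint spheres $S_i$ have negative squares, and $d\le b_2^-(Y)=f_0$. This is a contradiction.
\end{proof}

The proof of Theorem~\ref{t:floor} uses two standard facts. First, a locally-flat surface in a 4-manifold has a normal bundle, which can be chosen to agree with a given one near finitely many points~\cite[Section~9.3]{FQ}. Second, if $X\to Y$ is a double cover of closed oriented 4-manifolds, branched along a locally-flat oriented surface $F\subset Y$, then
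\begin{equation}\label{e:sign}
\sigma(X)=2\sigma(Y)-\tfrac12F\cdot F.
\end{equation}
This is the $G$-signature theorem~\cite{AS}; for the topological category, see~\cite[Chapter~14B]{Wall} and~\cite{RS}.

The next computation is of a classical type; compare~\cite{Rok,HS,Gil}.

\begin{lemma}\label{l:cover}
Let $F\subset Y$ be the union of $r\ge1$ disjoint locally-flat spheres $F_1,\dots,F_r$. Suppose that their classes add up to zero in $H_2(Y;\F_2)$, and that this fails for every proper non-empty subfamily. Then there is a double cover $X\to Y$ branched along $F$, and
\[
b_2^-(X)=2f_0+1-r+\tfrac14F\cdot F.
\]
\end{lemma}

\begin{proof}
We take homology with coefficients in $\F_2$ and put $W=Y\setminus F$. In the exact sequence
\[
H_2(Y)\longrightarrow H_2(Y,W)\cong\F_2^r\longrightarrow H_1(W)\longrightarrow0,
\]
the first map is $x\mapsto(x\cdot F_i)_i$. By Poincar\'e duality, its image is the annihilator of the space of linear relations among the $[F_i]$, so it consists of the vectors with coordinate sum zero. Thus $H_1(W)=\F_2$, and every meridian is a generator. The associated double cover $\pi\colon\widetilde W\to W$ therefore extends to a cover $X\to Y$ branched along $F$.

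The transfer sequence
\[
H_1(W)\longrightarrow H_1(\widetilde W)\xrightarrow{\ \pi_*\ }H_1(W)
\]
is exact~\cite[Section~2.B]{Hat}, and $\pi_*=0$ by the definition of $\pi$. So $H_1(\widetilde W)$ is generated by the preimage of a meridian, which bounds a disc in $X$. Since $H_1(\widetilde W)$ surjects onto $H_1(X)$, we get $b_1(X)=0$.

Consequently $\chi-\sigma=2+2b_2^-$ for both $X$ and $Y$. The formula follows by subtracting~\eqref{e:sign} from $\chi(X)=2\chi(Y)-2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:floor}]
Near a point of odd multiplicity $m$, translate one branch slightly in the local model, cutting off the translation away from the origin. The point splits into a point of multiplicity $m-1$ and $m-1$ further double points. Neither side of the inequality changes, so we may assume that all multiplicities are even.

We now find a locally-flat sphere $F\subset Y$ with
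\[
[F]=2\lfloor d/2\rfloor h-\sum_p m_pe_p.
\]
If $d$ is even, tube $S_1,\dots,S_d$ together.

If $d$ is odd, let $L_0$ be a push-off of $L_1$ that avoids the singular points and meets each of $L_1,\dots,L_d$ once, transversely. To construct it, take a normal bundle of $L_1$ that is linear in the local models. Its Euler number is $1$, so it has a section that is a non-zero constant near each singular point and has a single, transverse zero. A small multiple of this section is the required $L_0$. View $L_0$ in $Y$, reverse its orientation, and smooth its intersections with $S_1,\dots,S_d$ compatibly with the orientations. Each $S_i$ is attached to $L_0$ exactly once, so the result $F$ is a sphere, and $[F]=\sum_i[S_i]-h$.

In both cases $[F]$ is divisible by $2$, so Lemma~\ref{l:cover} applies with $r=1$. Pulling back along $X\to Y$ doubles the intersection form, so $b_2^-(X)\ge b_2^-(Y)=f_0$. Therefore
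\[
0\le f_0+\tfrac14F\cdot F=f_0+\lfloor d/2\rfloor^2-\sum_m(m/2)^2t_m.\qedhere
\]
\end{proof}

The last step is the genus-zero case of the inequality of Rokhlin~\cite{Rok} and Hsiang--Szczarba~\cite{HS}.

\section{The odd case}\label{s:odd}

We prove the full inequality of~\cite[Theorem~4.1]{AG}.

\begin{thm}\label{t:odd}
If a smoothly realised odd arrangement of $d$ lines is not a pencil, then
\[
\sum_m(9-m)t_m\ge 7d+1.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The sum in Theorem~\ref{t:odd} is positive, and only the terms with $m=3,5,7$ can contribute positively.
\end{proof}

Furuta's theorem~\cite[Theorem~1]{Fur} states that a closed, smooth, spin 4-manifold with indefinite intersection form has $b_2\ge\frac54|\sigma|+2$. If $X$ is any closed, smooth, spin 4-manifold, we can apply it to $X\#(S^2\times S^2)$. This gives $4b_2(X)\ge5\sigma(X)$, that is,
\begin{equation}\label{e:furuta}
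b_2^+(X)\le9\,b_2^-(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
Recall that $S_i\cdot S_i=1-r_i$ and $r_i\ge2$. For each $i$, choose $r_i-2$ points of $S_i$, and at each of them take the connected sum with the pair $(\CP,\mathbb{CP}^1)$. We obtain disjoint smooth spheres $T_1,\dots,T_d$ of square $-1$ in
\[
Z=Y\#(f_1-2d)\CP.
\]
Blow them down, so that $Z=X\#d\,\CPbar$. The manifold $X$ is closed, smooth, and simply connected, and $H_2(X)$ is the orthogonal complement of the classes $[T_i]$ in $H_2(Z)$. In particular,
\[
b_2^+(X)=1+f_1-2d,\qquad b_2^-(X)=f_0-d.
\]

Let $u_j$ be the classes of the lines in the new summands. Together with $h$ and the $e_p$, they form an orthogonal basis of $H_2(Z)$ whose elements have square $\pm1$. By~\eqref{e:classes},
\[
c:=\sum_i[T_i]=dh-\sum_pm_pe_p+\sum_ju_j.
\]
Each $m_p$ is odd, and hence so is $d=1+\sum_{p\in L_1}(m_p-1)$. All the coordinates of $c$ are therefore odd, so $x\cdot x\equiv x\cdot c\pmod 2$ for every $x\in H_2(Z)$. For $x\in H_2(X)$ we have $x\cdot c=0$. Thus $X$ has even intersection form and, being simply connected, it is spin.

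Now~\eqref{e:furuta} reads $1+f_1-2d\le9(f_0-d)$, or $9f_0-f_1\ge7d+1$.
\end{proof}

\begin{rmk}
By Donaldson's theorem~\cite{Don}, a non-zero even intersection form of a closed, smooth, simply-connected 4-manifold is indefinite. So Furuta's theorem applies to $X$ itself, and $7d+1$ improves to $7d+9$. The improved inequality is an equality for the dual Hesse arrangement, which has nine lines and twelve triple points.
\end{rmk}

\section{Configurations and finite projective planes}\label{s:conf}

The two theorems in this section together give Theorem~\ref{thm:conf}.

\begin{thm}\label{t:conf}
If a topologically realised arrangement of $n$ lines has $t_k\ge n$, then $n\ge k^2-4$.
\end{thm}

\begin{proof}
All the summands in Theorem~\ref{t:floor} are non-negative. So, if $j\ge2$ is even and a realised arrangement of $d$ lines has at least $t$ points of multiplicity at least $j$, then
\begin{equation}\label{e:tj}
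t(j^2-4)\le d^2.
\end{equation}
If $k$ is even, take $j=k$ and $t=d=n$.

If $k$ is odd, put $j=k-1$. As in~\cite{AG}, delete the $k$ lines through one point of multiplicity $k$. Every other point loses at most one line, so~\eqref{e:tj} applies with $t=n-1$ and $d=n-1-j$. For the original arrangement, \eqref{e:count} gives $n-1\ge k(k-1)>j^2$. Hence
\[
j^2-4\le\frac{(n-1-j)^2}{n-1}=n-1-2j+\frac{j^2}{n-1}<n-2j,
\]
and $n>j^2+2j-4=k^2-5$.
\end{proof}

For planes of even order we count lifted spheres in a double cover, as Ruberman and Starkston~\cite{RS} do for the Fano plane. Choosing a minimal branch locus makes the count work for all such planes at once.

\begin{thm}\label{t:planes}
A finite projective plane has no topological realisation.
\end{thm}

\begin{proof}
Suppose that a plane of order $q\ge2$ is realised. It has $n=q^2+q+1$ lines and $f_0=n$ singular points, all of multiplicity $k=q+1$, and each $S_i$ has square $-q$.

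If $q$ is odd, then $k\ge4$ is even and $n$ is odd. Theorem~\ref{t:floor} gives $n(k^2-4)\le(n-1)^2$, which is impossible because $k^2-4\ge k^2-k=n-1$.

If $q$ is even, consider the $q^2$ lines that avoid a given point. Every other point lies on exactly $q$ of them, so the corresponding classes $[S_i]$ add up to zero modulo $2$. Choose a minimal non-empty subfamily with this property, say with $r$ members, and let $F$ be its union. The classes $[S_i]$ are non-zero and pairwise distinct modulo $2$, so $r\ge3$.

In the cover $X$ of Lemma~\ref{l:cover}, each sphere in $F$ lifts to a sphere of square $-q/2$, and each of the other $n-r$ spheres $S_i$ lifts to two spheres of square $-q$. These $2n-r$ spheres are disjoint, so
\[
2n-r\le b_2^-(X)=2n+1-r-\tfrac14qr.
\]
Thus $qr\le4$, whereas $q\ge2$ and $r\ge3$.
\end{proof}

\end{document}
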